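\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\dP}{\widehat{\mathbb{P}}}
\newcommand{\dQ}{\widehat{Q}}
\newcommand{\dq}{\widehat{q}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Pic}{Pic}
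\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Prym construction in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of order two on the Jacobian of a canonical genus four curve determines a cubic symmetroid containing the curve. Bruin and Sert\"oz proved that, away from one divisor in moduli, this symmetroid and the quadric containing the curve yield the canonical model of a genus three curve whose Jacobian is the Prym variety. We give a short proof of their theorem, over any field of characteristic different from two. The symmetroid comes from the adjugate of one $3\times 3$ matrix, and the genus three curve is written down in $\PP^1\times\PP^2$. The same argument covers general curves, bielliptic curves and curves with a vanishing theta-null.
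\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^3$ be a canonical curve of genus four, lying on the quadric $Q_C$, and let $\eps$ be a point of order two on its Jacobian. For a generic complex curve it is classical that $\eps$ singles out a four-nodal cubic surface through $C$. The dual of this cubic meets the dual of $Q_C$ in a curve of geometric genus three, whose Jacobian is the Prym variety of $(C,\eps)$; see \cite{Milne,Coble,Catanese}. Bruin and Sert\"oz \cite{BS} found the exact range in which this construction works, and carried it out over arbitrary fields of characteristic not two.

Their proof uses the classification of cubic symmetroids, the singularities of the Prym-canonical image of $C$, projective biduality and Recillas' theorem, and it treats four strata of the moduli space one after another. Here we prove the same theorem from the canonical equations of $C$ and the basic properties of Jacobians and Prym varieties recalled in Section~\ref{sec:background}. The case of Recillas' theorem that we need is proved along the way.

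\subsection{Construction}

Throughout, $k$ is a field of characteristic not two, $C\subset\PP^3$ is a smooth canonical curve of genus four over $k$, and $\eps\in\Jac_C[2](k)$ is non-zero. When $Q_C$ is a cone, its lines cut out a theta characteristic $\theta$ on $C$. We say that $\eps$ is \emph{odd} if $Q_C$ is a cone and $h^0(\theta\otimes\eps)$ is odd.

A symmetric $3\times3$ matrix $A$ of linear forms on $\PP^3$ attaches to each $x\in\PP^3$ the conic $z\tp A(x)z=0$ in $\PP^2$. Its \emph{symmetroid} and \emph{symmetrization} are
\[
  \Gamma_A=\{\det A=0\}\subset\PP^3,\qquad
  \xq_A\colon\PP^2\dashrightarrow\dP^3,\quad z\mapsto\{x: z\tp A(x)z=0\},
\]
where $\dP^3$ is the space of planes. The matrices $\lambda\, T\tp AT$, with $\lambda\in k^\times$ and $T\in\mathrm{GL}_3(k)$, are called \emph{equivalent} to $A$. We say that $A$ \emph{represents} $C$ if $C=Q_C\cap\Gamma_A$ as schemes. In that case we put
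\[
  \tC_A=\{(x,m): x\in C,\ m\text{ is a line contained in the conic attached to }x\}.
\]

\begin{theorem}\label{thm:symmetroid}
Each $\eps$ naturally gives a symmetric matrix $A_\eps$ of linear forms over $k$, whose symmetroid contains $C$ and from which $\eps$ can be recovered.
\begin{enumerate}
\item The map $\eps\mapsto A_\eps$ is a bijection from the points $\eps$ that are not odd to the equivalence classes of matrices representing $C$. For these $\eps$, the map $\tC_{A_\eps}\to C$ is an unramified double cover with class $\eps$.
\item If $\eps$ is odd, the symmetroid is the union of $Q_C$ and the tritangent plane of $\theta\otimes\eps$.
\end{enumerate}
\end{theorem}

We write $\Gamma_\eps$, $\xq_\eps$ and $\tC_\eps$ for the objects attached to $A_\eps$. If $Q_C$ is smooth, let $\dQ_C\subset\dP^3$ be the dual quadric and let $d\in k^\times/k^{\times2}$ be the discriminant of $Q_C$. If $Q_C$ is a cone, let $\dQ_C$ be the plane dual to its vertex, let $\dq_C\subset\dQ_C$ be the conic of tangent planes, and put $d=1$. Denote by $\tC_\eps^{(d)}\to C$ the quadratic twist of $\tC_\eps\to C$ by $d$. The main theorem is the following.

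\begin{theorem}\label{thm:main}
Suppose that $\eps$ is not odd. Then $\xq_\eps$ is a morphism, and there is a smooth curve $X_\eps$ of genus three over $k$ such that
\[
  \Jac_{X_\eps}\simeq\Prym(\tC^{(d)}_\eps/C)
\]
as principally polarized abelian varieties over $k$. The canonical image of $X_\eps$ is the scheme $\xq_\eps^{-1}(\dQ_C)$. If $Q_C$ is smooth, this is a smooth quartic. If $Q_C$ is a cone, it is a smooth conic, and $X_\eps$ is a double cover of it branched over the eight distinct points $\xq_\eps^{-1}(\dq_C)$.
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1 and~1.3 of \cite{BS}. For $\eps$ not odd, the symmetrization built in \cite[\S4]{BS} represents $C$ and induces the cover with class $\eps$, so by the bijection above it is equivalent to ours. The two curves called $X_\eps$ agree by Torelli's theorem. This comparison of notation plays no part in the proofs.
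\end{remark}

\subsection{Reverse construction}

We will see that $X_\eps$ carries two pencils $\cL_1,\cL_2$ of degree four with $\cL_1\otimes\cL_2\simeq\omega_{X_\eps}^{\otimes2}$. Conversely, let $X$ be a smooth genus three curve over $k$, with line bundles $\cL_1,\cL_2\not\simeq\omega_X$ of degree four whose product is $\omega_X^{\otimes2}$. The spaces $W_i=\HH^0(\cL_i)$ have dimension two. Use the multiplication maps to form
\[
  V'=\Sym^2\HH^0(\omega_X)\times_{\HH^0(\omega_X^{\otimes2})}(W_1\otimes W_2).
\]
The first projection is a symmetric matrix $A'$ of linear forms on the projective space $|V'|$ of lines in $V'$. The second pulls the tensors of rank at most one back to a quadric $Q'\subset|V'|$. Theorem~1.5 of \cite{BS} and its converse follow quickly from our description of $X_\eps$.

\begin{theorem}\label{thm:reverse}
If $C=Q'\cap\Gamma_{A'}$ is a curve of geometric genus four, then $C\subset|V'|$ is a canonical curve, $A'$ is equivalent to $A_\eps$ for some $\eps$ that is not odd, $X\simeq X_\eps$, and $\Prym(\tC_\eps/C)\simeq\Jac_X$. Over $\kbar$, every pair $(C,\eps)$ with $\eps$ not odd arises in this way from $(X_\eps,\cL_1,\cL_2)$.
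\end{theorem}

We do not revisit the results of \cite{BS} on tritangents, or on the fields of definition of symmetroids given without a curve.

\subsection{Review of literature}

The theorems above are due to Bruin and Sert\"oz, who extend Catanese's version \cite[Theorem~1.5]{Catanese} of the correspondence of Wirtinger and Coble. Our contribution is the proof, and its ingredients have the following sources.

Section~\ref{sec:symmetroids} applies Dixon's method \cite{Dixon} for plane curves in the coordinate ring of $Q_C$. For a version of that method with two-torsion points on plane quartics, see \cite{BK}. The delicate step in Dixon's method is to show that a determinant does not vanish, and on a quadric this can be read off from a single line. The multiplication map behind our matrix $N$ is used by Lehavi \cite{Lehavi} and by Hanselman, Pieper and Schiavone \cite{HPS} to reconstruct generic curves; they take the existence of the symmetroid from earlier work. Kulkarni and Vemulapalli \cite[Theorem~6.1.5]{KV} construct symmetroids in families by means of free resolutions, with $6$ invertible and bielliptic curves excluded.

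Section~\ref{sec:genus3} is an instance of Recillas' trigonal construction \cite{Recillas,Donagi}. Its formulation by pencils of conics is found in Casnati \cite{Casnati}, and the observation that the singular conics split the tetragonal fibers into pairs is also the basis of \cite[\S5]{BS}. The computation with correspondences that identifies the Prym variety is of a standard kind; compare \cite[Chapter~12]{BL}. For smooth $Q_C$, the equation $z\tp A(x)z=0$ defines a threefold of tridegree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$, which occurs in the list of Mori and Mukai \cite{MM}, and our model of $X_\eps$ is the center of its blow-down to $\PP^1\times\PP^2$. The role of the discriminant $d$ was found, from the side of abelian threefolds, by Beauville and Ritzenthaler \cite{BR}. The parity argument in Lemma~\ref{lem:parity} is adapted from \cite[\S4.4]{BS}.

\section{Background and notation}\label{sec:background}

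\subsection{Genus four curves}

We use the following standard facts; see \cite[\S IV.5]{Hartshorne}. The quadric $Q_C$ has rank three or four, and $C$ is its complete intersection with a cubic $F=0$. In particular, $C$ avoids the vertex when $Q_C$ is a cone. Let $R$ be the homogeneous coordinate ring of $Q_C$. Complete intersections are projectively normal, so $R/(F)=\bigoplus_n\HH^0(\omega_C^{\otimes n})$. Thus $R$ is a domain, $F$ is a prime element of $R$, and
\[
  R_1=\HH^0(\omega_C),\qquad R_2=\HH^0(\omega_C^{\otimes2}).
\]

Over $\kbar$, the lines on $Q_C$ form two \emph{rulings} if $Q_C$ is smooth, and one if it is a cone. A ruling $L\simeq\PP^1$ is a conic in the Grassmannian, and its field of definition is $k(\sqrt d)$. The rulings cut out all the trigonal pencils on $C$, and these pencils have no base points. The map $C\to L$ is separable, since it has prime degree and $C$ is not rational. Hence a general line of $L$ meets $C$ in three distinct points.

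\begin{lemma}\label{lem:parity}
Let $\tau$ be a trigonal pencil on $C$ over $\kbar$. If $e$ is a non-zero section of $\tau\otimes\eps$, then $e^2\in\HH^0(\tau^{\otimes2})$ does not lie in $\Sym^2\HH^0(\tau)$. Such a section exists if and only if $\eps$ is odd.
\end{lemma}

\begin{proof}
Binary quadratic forms factor, so suppose that $e^2=st$ with $s,t\in\HH^0(\tau)$. If $s$ and $t$ are proportional, then $\dv e=\dv s$ and $\eps$ is trivial. Otherwise they have no common zero, so the degree three divisor $\dv s$ is even. Both conclusions are absurd.

The existence of $e$ therefore forces $h^0(\tau^{\otimes2})\ge4$, so $\tau^{\otimes2}\simeq\omega_C$ and $Q_C$ is a cone. On a cone, $\tau=\theta$ is the only trigonal pencil, so $h^0(\theta\otimes\eps)\le1$. This number is non-zero exactly when it is odd.
\end{proof}

A class $\lambda\in\Pic_{C/k}(k)$ comes from a line bundle over $k$ if and only if it lies in the kernel of the natural homomorphism $\delta\colon\Pic_{C/k}(k)\to\Br(k)$, and that bundle is then unique up to isomorphism \cite[\S8.1]{BLR}. We have $h^0(\lambda)\,\delta(\lambda)=0$: the Galois group acts projectively on the sections of $\lambda$ with cocycle $\delta(\lambda)$, and one takes determinants.

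\begin{lemma}\label{lem:descent}
The class $\eps$ comes from a line bundle over $k$.
\end{lemma}

\begin{proof}
The element $\delta(\eps)=\delta(\omega_C\otimes\eps)$ is killed by $2$ and by $h^0(\omega_C\otimes\eps)=3$.
\end{proof}

\subsection{Pencils of conics}

A \emph{quadrangle} consists of four points of $\PP^2$, no three collinear, called its vertices, and the six lines joining them, called its sides. Two sides are \emph{opposite} if they share no vertex.

\begin{lemma}\label{lem:quadrangle}
If the determinant of a pencil of conics over $\kbar$ has three distinct roots, then its base scheme consists of the vertices of a quadrangle, and its singular members are the three pairs of opposite sides.
\end{lemma}

\begin{proof}
Kernel vectors of the three singular members are eigenvectors for distinct eigenvalues, so they form a basis which diagonalizes the pencil. After rescaling this basis, the pencil is $\{\sum a_iz_i^2:\sum a_i=0\}$. Its base points are $(1:\pm1:\pm1)$ and its singular members are $z_i^2=z_j^2$.
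\end{proof}

\subsection{Prym varieties}\label{sec:prym}

We need two facts, valid in every characteristic other than two \cite[\S\S1--3]{Mumford}. First, pullback and norm along a finite map of smooth curves are dual with respect to the canonical polarizations. Consequently the two homomorphisms of Jacobians defined by a correspondence are dual to each other. Second, if $\tC\to C$ is a connected unramified double cover with involution $\iota$, then $\Prym(\tC/C)$ is the image of $1-\iota$ on $\Jac_{\tC}$. The canonical polarization of $\Jac_{\tC}$ restricts to twice a principal polarization of $\Prym(\tC/C)$.

\section{Cubic symmetroids}\label{sec:symmetroids}

In this section we prove Theorem~\ref{thm:symmetroid}. Recall that every $3\times3$ matrix $N$ satisfies
\[
  \adj(\adj N)=(\det N)\,N,\qquad \det(\adj N)=(\det N)^2.
\]

\subsection{From the line bundle to the matrix}\label{sec:dixon}

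By Lemma~\ref{lem:descent} we may regard $\eps$ as a line bundle over $k$. Choose an isomorphism $\eps^{\otimes2}\simeq\cO_C$ and a basis $u=(u_1,u_2,u_3)\tp$ of $\HH^0(\omega_C\otimes\eps)$. The products $u_iu_j$ lie in $\HH^0(\omega_C^{\otimes2})=R_2$, so
\[
  N=(u_iu_j)
\]
is a symmetric matrix over $R$. It has rank one modulo $F$, so its $2\times2$ minors, which have degree four, are divisible by $F$. We define a symmetric matrix $A$ of linear forms by
\begin{equation}\label{eq:defA}
  \adj N=F\cdot A.
\end{equation}
Other choices of $u$, of $F$ or of the isomorphism give equivalent matrices.

\begin{proposition}\label{prop:dixon}
There is a constant $c\in k$ such that, over $R$,
\[
  \det N=cF^2,\qquad \adj A=cN,\qquad \det A=c^2F.
\]
Moreover, $c=0$ if and only if $\eps$ is odd.
\end{proposition}

\begin{proof}
Taking adjugates in \eqref{eq:defA} gives $(\det N)N=F^2\adj A$. The prime $F$ does not divide $N_{11}$, so $F^2$ divides $\det N$. Both have degree six, which gives the first two identities. The third follows by taking determinants in \eqref{eq:defA}.

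Over $\kbar$, choose a line $\ell\subset Q_C$ meeting $C$ in distinct points $p_1,p_2,p_3$. Fix coordinate vectors for these points, and trivialize $\eps$ at them so that $N(p_i)=u(p_i)u(p_i)\tp$. Let $b_i$ be the quadratic form on $\ell$ with $b_i(p_j)=\delta_{ij}$. A binary quadratic form is determined by its values at three points, so
\[
  N|_\ell=\sum_{i=1}^3 b_i\,u(p_i)u(p_i)\tp,\qquad
  \det N|_\ell=b_1b_2b_3\,\det\bigl(u(p_1),u(p_2),u(p_3)\bigr)^2.
\]
As $F|_\ell\ne0$, we see that $c=0$ if and only if a non-zero section of $\omega_C\otimes\eps$ vanishes at all three points. Now apply Lemma~\ref{lem:parity} to the trigonal pencil $\tau=\omega_C(-p_1-p_2-p_3)$.
\end{proof}

When $\eps$ is not odd we set $A_\eps=A$. By the proposition, this matrix represents $C$.

\subsection{From the matrix to the line bundle}\label{sec:converse}

Let $A$ be any matrix representing $C$. By Jacobi's formula, the differential of $\det A$ at $x$ is
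\begin{equation}\label{eq:jacobi}
  y\longmapsto\tr\bigl(\adj A(x)\cdot A(y)\bigr).
\end{equation}
For $x\in C$ this form does not vanish identically on the tangent plane of $Q_C$, because $C$ is smooth. In particular $\adj A(x)\neq0$, so $A$ has rank exactly two along $C$.

\begin{proof}[Proof of Theorem~\ref{thm:symmetroid}(1)]
The cokernel $\cM$ of $A\colon\cO_C(-1)^3\to\cO_C^3$ is a line bundle. Let $u_1,u_2,u_3\in\HH^0(\cM)$ be the images of the basis vectors, and put $N=\adj A$. On $C$, the symmetric form $N$ vanishes nowhere and satisfies $NA=0$. It therefore descends to an isomorphism $\cM^{\otimes2}\simeq\omega_C^{\otimes2}$, under which $u_iu_j=N_{ij}$. Hence $\cM=\omega_C\otimes\eps$ with $\eps^{\otimes2}\simeq\cO_C$, and $\eps$ depends only on the equivalence class of $A$.

In $R$ we have $\det N=(\det A)^2\ne0$. Since $R_2=\HH^0(\omega_C^{\otimes2})$, a linear relation among the $u_i$ would give a constant kernel vector of $N$ over $R$. Likewise, if $\eps$ were trivial, the $u_i$ would be linear forms and $N$ would have rank one over $R$. So $\eps$ has order two, the $u_i$ form a basis of $\HH^0(\omega_C\otimes\eps)$, and $N$ is the matrix of Section~\ref{sec:dixon}. By Proposition~\ref{prop:dixon}, $\eps$ is not odd. As $\adj N=(\det A)A$ is a non-zero constant multiple of $FA$, the matrix $A$ is equivalent to $A_\eps$. This proves surjectivity.

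Now let $\eps$ be any class that is not odd and let $A=A_\eps$, so that $\adj A=c\,uu\tp$ on $C$ with $c\ne0$. The conic attached to $x\in C$ has rank two, so $\tC_A\to C$ is an unramified double cover. The singular point of this conic is $u(x)$. Where $u_1\neq0$, its two lines therefore correspond to its two points on the line $z_1=0$. These are the roots of a binary form of discriminant $-4(\adj A)_{11}=-4cu_1^2$. For a non-zero linear form $h$ on $\PP^3$ we obtain
\[
  k(\tC_A)=k(C)\Bigl(\sqrt{-c\,u_1^2/h^2}\Bigr).
\]
The radicand has divisor $2(\dv u_1-\dv h)$, so the cover has class $\eps$. In particular $A_\eps$ determines $\eps$, which proves injectivity.
\end{proof}

\subsection{The odd case}

This case is not needed for Theorem~\ref{thm:main}. The symmetroid is the one chosen in \cite[\S4.3]{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:symmetroid}(2)]
The class $\theta$ is $k$-rational, because the ruling of the cone is. The class $\eta=\theta\otimes\eps$ has $h^0(\eta)=1$, so $\delta(\eta)=0$. Thus $\eta$ and $\theta=\eta\otimes\eps$ are line bundles over $k$. Let $e$ span $\HH^0(\eta)$ and let $s,t$ be a basis of $\HH^0(\theta)$. By Lemma~\ref{lem:parity}, the sections $x_0=e^2$, $x_1=s^2$, $x_2=st$, $x_3=t^2$ of $\omega_C$ are coordinates on $\PP^3$. Put
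\[
  A_\eps=\begin{pmatrix}x_0&0&0\\0&x_1&x_2\\0&x_2&x_3\end{pmatrix}.
\]
Its equivalence class over $\kbar$ does not depend on the choices. Its determinant $x_0(x_1x_3-x_2^2)$ defines the union of $Q_C$ and a plane. That plane cuts out $2\dv e$ on $C$, which recovers $\eta$ and hence $\eps$.
\end{proof}

\begin{remark}
Although we will not use it, the shape of $\Gamma_\eps$ for $\eps$ not odd is easy to see. Work over $\kbar$. The surface is smooth along the ample divisor $C$, so it has finitely many singular points and is normal and irreducible.

The matrix $A_\eps$ involves only three variables exactly when $\eps$ is \emph{bielliptic}, that is, the pullback of a two-torsion class $\eps'$ along a double cover $C\to E$ of a genus one curve. Indeed, if only three variables occur, then $\Gamma_\eps$ is a cone over a smooth cubic $E$, the curve $C$ covers $E$ twice, and $\cM$ is pulled back from $E$. Conversely, for a double cover $C\to E$ the bundle $\omega_C$ is the pullback of a bundle $\mu$ of degree three. Take the $u_i$ in $\HH^0(\mu\otimes\eps')$ and let $F$ be the equation of $E$ in the embedding by $\mu$. The division \eqref{eq:defA} then takes place in the polynomial ring $\Sym\HH^0(\mu)$.
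\end{remark}

\section{Constructing the genus three curve}\label{sec:genus3}

In this section we prove Theorem~\ref{thm:main}. Assume that $\eps$ is not odd, and write $A=A_\eps$, $\xq=\xq_\eps$ and $\tC=\tC_\eps$. Until Section~\ref{sec:arithmetic} we work over $\kbar$. Fix a ruling $L$ of $Q_C$. Each line $\ell\in L$ parametrizes a pencil of conics, and we collect the base points of these pencils:
\begin{equation}\label{eq:X}
  X=\{(\ell,z)\in L\times\PP^2: z\tp A(x)z=0\text{ for all }x\in\ell\}.
\end{equation}
As a scheme, $X$ is the zero locus of a section of $\cG\boxtimes\cO(2)$, where $\cG$ is the rank two bundle on $L$ with fibers $\HH^0(\ell,\cO(1))$. Since $L$ is a conic in the Grassmannian, $\cG$ has degree two.

\begin{proposition}\label{prop:curve}
The scheme $X$ is a smooth connected curve of genus three, and the projection $\varphi\colon X\to\PP^2$ is its canonical map.
\end{proposition}

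\begin{proposition}\label{prop:prym}
Incidence of points and lines in $\PP^2$ induces an isomorphism $\alpha\colon\Jac_X\to\Prym(\tC/C)$ of principally polarized abelian varieties.
\end{proposition}

Neither proof depends on the rank of $Q_C$ or on the singularities of $\Gamma_\eps$.

\subsection{Smoothness and the canonical map}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
In terms of a local parameter $t$ on $L$, let the vectors $v(t),w(t)$ span the line $\ell_t$. The local equations of $X$ are
\[
  z\tp A(v(t))z=z\tp A(w(t))z=0.
\]
Suppose that their differentials are dependent at a point $(\ell_0,z)$ of $X$. After a constant change of the basis $v,w$, the differential of the first equation vanishes there. At $t=0$, with $v'=dv/dt$, this says
\[
  A(v)z=0,\qquad z\tp A(v')z=0.
\]
By the first equality, $[v]$ lies on $C$ and $\adj A(v)$ is a multiple of $zz\tp$. So the differential \eqref{eq:jacobi} at $v$ is a multiple of $y\mapsto z\tp A(y)z$, and it vanishes on $v$, $w$ and $v'$. But $[v]\in C$ is not a vertex of $Q_C$, so $(s,t)\mapsto[v(t)+sw(t)]$ is a local chart of $Q_C$ at $[v]$, and $v,w,v'$ span the tangent plane. This contradicts the smoothness of $C$. Hence $X$ is smooth of dimension one at each of its points.

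Adjunction now gives $\omega_X=\bigl(\cO(-2,-3)\otimes\cO(2,4)\bigr)|_X=\varphi^*\cO(1)$, and the ideal sheaf of $X$ has the Koszul resolution
\begin{equation}\label{eq:koszul}
  0\to\cO(-2,-4)\to\cG^\vee\boxtimes\cO(-2)\to\cI_X\to0.
\end{equation}
Twist by $\cO(0,j)$ with $j=0$ or $1$. By the K\"unneth formula, the middle term has no cohomology and the left term has only $\HH^3$. So $\HH^0$ and $\HH^1$ of $\cI_X(0,j)$ vanish, and
\[
  \HH^0(\PP^2,\cO(j))\xrightarrow{\ \sim\ }\HH^0(X,\omega_X^{\otimes j}).
\]
For $j=0$ this shows that $X$ is non-empty and connected. For $j=1$ it shows that $X$ has genus three and that $\varphi$ is the canonical map.
\end{proof}

\subsection{The Prym variety}

\begin{proof}[Proof of Proposition~\ref{prop:prym}]
A general line $\ell\in L$ meets $C$ in three distinct points, so Lemma~\ref{lem:quadrangle} applies to the pencil $A|_\ell$. The fiber of $X$ over $\ell$ consists of the four vertices of a quadrangle. The fiber of $\tC$ consists of its six sides, and the involution $\iota$ of $\tC$ exchanges opposite sides. The relation ``the vertex lies on the side'' extends, by taking its closure, to a correspondence between $X$ and $\tC$. It defines mutually dual homomorphisms
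\[
  \alpha\colon\Jac_X\to\Jac_{\tC},\qquad\beta\colon\Jac_{\tC}\to\Jac_X.
\]
On divisors, $\alpha(z)$ is the sum of the three sides through the vertex $z$, and $\beta(m)$ is the sum of the two vertices on the side $m$. Counting in the quadrangle, we find
\[
  \beta\alpha(z)=2z+(\text{all four vertices}),\qquad
  \alpha\beta(m)=m-\iota m+(\text{all six sides}).
\]
The terms in parentheses are fibers over $L\simeq\PP^1$, so they contribute nothing on classes of degree zero. Every such class has a representative supported on general fibers. Therefore
\[
  \beta\alpha=2,\qquad\alpha\beta=1-\iota.
\]

By the first identity, $\alpha$ has finite kernel and $\beta$ is surjective. By the second, $\alpha$ is then an isogeny onto $\Prym(\tC/C)$. Since $\beta$ is dual to $\alpha$, the first identity also says that $\alpha$ pulls the polarization of $\Jac_{\tC}$ back to twice that of $\Jac_X$. By Section~\ref{sec:prym}, $\alpha$ thus pulls the principal polarization of $\Prym(\tC/C)$ back to that of $\Jac_X$. An isogeny with this property has degree one.
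\end{proof}

\subsection{The canonical image}\label{sec:image}

A base point $z$ of $\xq$ would give a rational curve $L\times\{z\}$ inside $X$, contrary to Proposition~\ref{prop:curve}. So $\xq$ is a morphism, and the condition in \eqref{eq:X} says that the plane $\xq(z)$ contains $\ell$. In other words, as schemes,
\begin{equation}\label{eq:fiber}
  X=\PP^2\times_{\dP^3}S,\qquad\text{where}\quad S=\{(\ell,H)\in L\times\dP^3:\ell\subset H\}.
\end{equation}

If $Q_C$ is smooth, the planes containing a line of $L$ are the tangent planes, and $S\to\dP^3$ is the Segre embedding with image $\dQ_C$. Hence $\varphi$ is an isomorphism from $X$ onto the quartic $\xq^{-1}(\dQ_C)$.

If $Q_C$ is a cone, the planes containing a line of $L$ are the planes through the vertex, and each of them cuts out an unordered pair of lines. Thus $\dQ_C=\Sym^2L$, and $S=L\times L$ is the double cover of $\dQ_C$ branched along $\dq_C$. Hence $\varphi$ makes $X$ a flat double cover of $\xq^{-1}(\dQ_C)$, branched along $\xq^{-1}(\dq_C)$. As $X$ is an integral curve, $\xq^{-1}(\dQ_C)$ is an integral conic, and so it is smooth. As $X$ is smooth of genus three, the branch divisor is reduced of degree eight. This proves Theorem~\ref{thm:main} over $\kbar$.

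\begin{remark}\label{rem:pencils}
In both cases $S\simeq\PP^1\times\PP^1$, and $\cO_{\dP^3}(1)$ pulls back to $\cO(1,1)$. The two projections of $S$ therefore give pencils $\cL_1,\cL_2$ on $X$ with $\cL_1\otimes\cL_2\simeq\varphi^*\cO(2)=\omega_X^{\otimes2}$. The first is the pencil of $X\to L$, so both have degree four. When $Q_C$ is a cone, the hyperelliptic involution exchanges them. These are the pencils of \cite[Theorems~5.3--5.5]{BS}.
\end{remark}

\subsection{Descent to the ground field}\label{sec:arithmetic}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $d$ is a square, as it is when $Q_C$ is a cone. Then $L$ is a conic over $k$, so $X$, $\varphi$ and the incidence correspondence are defined over $k$. Hence so is $\alpha$, and we take $X_\eps=X$.

Otherwise $Q_C$ is smooth, and we take for $X_\eps$ the quartic $\xq^{-1}(\dQ_C)$, which is defined over $k$. The two rulings give conjugate isomorphisms $\alpha_1,\alpha_2\colon\Jac_{X_\eps}\to\Prym(\tC/C)$ over $k(\sqrt d)$. We claim that $\alpha_2=-\alpha_1$.

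For general $z\in X_\eps$, the plane $\xq(z)$ meets $Q_C$ in general lines $\ell_1,\ell_2$ of the two rulings. Let $D_z$ be the divisor on $\tC$ defined by the condition $z\in m$. It is the pullback of a line under the map $\tC\to\dP^2$, $(x,m)\mapsto m$, so its class does not depend on $z$. The form $z\tp A(x)z$ is the product of the equations of the two lines over $x$, so $D_z$ pushes forward to the divisor $\xq(z)\cdot C=\ell_1\cdot C+\ell_2\cdot C$ on $C$. The divisor $\alpha_1(z)+\alpha_2(z)$ has the same pushforward. Both divisors are supported on the set $\{(x,m):z\in m\}$, which injects into $C$ because opposite sides share no vertex. Hence $\alpha_1(z)+\alpha_2(z)=D_z$, and the claim follows.

The twisting isomorphism $\psi\colon\tC\to\tC^{(d)}$ over $k(\sqrt d)$ has conjugate $\psi\circ\iota$, and $\iota$ acts as $-1$ on $\Prym(\tC/C)$. The two signs cancel, so $\psi_*\circ\alpha_1$ is defined over $k$.
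\end{proof}

\section{Reversing the construction}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
We have $\dim V'\ge6+4-6=4$. Since $C$ is a curve, equality holds and $C$ is a complete intersection of type $(2,3)$. Its arithmetic and geometric genera agree, so it is a smooth canonical curve, represented by $A'$. By Theorem~\ref{thm:symmetroid} we may take $A_\eps=A'$ for some $\eps$ that is not odd.

For non-zero $w\in W_1$, the preimage of $w\otimes W_2$ in $V'$ has dimension at least two and defines a linear space on $Q'$. Since $Q'=Q_C$ contains no plane, this is a line $\ell_w$. These lines sweep out $Q'$, so they form a ruling $L$ defined over $k$, and $d$ is a square. Given a general point $p\in X$ with canonical image $z\in\PP^2$, choose $w$ vanishing at $p$. Each conic parametrized by $\ell_w$ restricts on $X$ to a multiple of $w$, so it passes through $z$. Thus $p\mapsto(\ell_w,z)$ defines a $k$-morphism from $X$ to the curve $X_\eps$ of \eqref{eq:X}. It commutes with the canonical maps, so it pulls $\omega_{X_\eps}$ back to $\omega_X$ and has degree one. Theorem~\ref{thm:main} now gives $\Prym(\tC_\eps/C)\simeq\Jac_X$.

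For the last assertion, start from $(C,\eps)$ over $\kbar$ and take $X,\cL_1,\cL_2$ as in Remark~\ref{rem:pencils}. Twisting \eqref{eq:koszul} by $\cO(-1,1)$ shows that $h^0(\omega_X\otimes\cL_1^{-1})=0$. So $\cL_i\not\simeq\omega_X$, and $W_1\otimes W_2=\HH^0(S,\cO(1,1))$. Let $V$ be the space of linear forms on $\dP^3$, so that $|V|=\PP^3$. By \eqref{eq:fiber}, pulling forms back to $\PP^2$ and to $S$ defines a map $V\to V'$, under which $A'$ becomes $A_\eps$.

This map is injective. Indeed, the kernel of $V\to W_1\otimes W_2$ is either zero or the vertex of $Q_C$, and $\det A_\eps$ does not vanish at the vertex. To see that $\dim V'=4$, we must check that $\Sym^2\HH^0(\omega_X)$ and $W_1\otimes W_2$ together span $\HH^0(\omega_X^{\otimes2})$. The first space suffices unless $X$ is hyperelliptic, and then its image has codimension one. If that image contained the image of $W_1\otimes W_2$, the map $X\to L$ would factor through the degree two map $\varphi$. This is impossible because $X\subset L\times\PP^2$. Hence $V\simeq V'$.

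Finally, a point on a line $\ell\in L$ gives a form on $S$ that vanishes on the fiber over $\ell$, hence a tensor of rank at most one. So $Q_C\subset Q'$. The image of $V$ in $W_1\otimes W_2$ has dimension at least three, so it contains tensors of rank two and $Q'\neq\PP^3$. Therefore $Q'=Q_C$.
\end{proof}

\end{document}
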